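\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\R}{\mathscr R}
\newcommand{\T}{\mathscr T}
\newcommand{\W}{\mathscr W}
\renewcommand{\L}{\mathscr L}
\renewcommand{\O}{\mathscr O}
\newcommand{\m}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\s}{\mathsf s}
\renewcommand{\t}{\mathsf t}
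\renewcommand{\u}{\mathsf u}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{KLR gradings of the Brauer, Nazarov--Wenzl and BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define $\Z$-graded algebras $\G_n$ by KLR-like relations with integer coefficients. The Brauer algebras and the cyclotomic Nazarov--Wenzl algebras over an arbitrary field, and the cyclotomic BMW algebras over a field of characteristic different from $2$, are shown to belong to this family. The proof also gives each of them a homogeneous cellular basis indexed by pairs of up-down tableaux.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer algebras $\B_n(\delta)$ come from the invariant theory of the orthogonal and symplectic groups \cite{Br}. They have a higher level version, the cyclotomic Nazarov--Wenzl algebras \cite{Na,AMR}, and a quantum version, the cyclotomic Birman--Murakami--Wenzl (BMW) algebras \cite{BW,RX,WY}. Each of these has a cyclotomic Hecke algebra of type $A$ as a quotient. Brundan and Kleshchev \cite{BK} identified those quotients with cyclotomic Khovanov--Lauda--Rouquier (KLR) algebras, and Hu and Mathas \cite{HM1} showed that they are graded cellular. One would like both results to hold before passing to the quotient.

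In characteristic $0$, Ehrig and Stroppel \cite{ES} graded $\B_n(\delta)$, and Li \cite{Li} found a KLR-like presentation and a graded cellular basis. At the end of \cite{Li}, Li predicts the same for Brauer and cyclotomic Nazarov--Wenzl algebras over all fields. Recently cyclotomic Brauer categories were identified with cyclotomic quotients of the $2$-iquantum groups of \cite{BWW}. This was done by Gao, Rui and Song \cite{GRS} for half-integral parameters, by Gao, Rui, Song and Wu \cite{GRSW} for integral parameters, and by Brundan, Savage and Webster \cite{BSW} for all parameters over algebraically closed fields of characteristic different from $2$. The existence of a grading on the Brauer and Nazarov--Wenzl algebras over such fields is therefore due to these authors. In \cite{GRS} a KLR-type presentation of the algebras is left open, and a BMW analogue for $q$ not a root of unity is stated as an expectation.

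In this paper we prove Li's prediction over every field, together with its BMW analogue, roots of unity included. In Section~\ref{s:alg} we attach a graded algebra $\G_n$ to a \emph{residue datum}. Let $e$ be the quantum characteristic of the datum, and let $\T_n(\lambda)$ be the set of up-down tableaux of shape $\lambda$, with the degree function of Section~\ref{s:comb}. In Section~\ref{s:span} we prove:

\begin{THEOREM}\label{A}
Suppose that $R$ is an integral domain and that $e$ is infinite, prime or invertible in $R$. Then $\G_n$ is spanned over $R$ by homogeneous elements $\psi_{\s\t}$ of degree $\deg\s+\deg\t$, where $\s,\t\in\T_n(\lambda)$ and $\lambda$ runs over all shapes.
\end{THEOREM}

In Section~\ref{s:semi} we realise a deformation of the relations of $\G_n$ by explicit matrices. In Section~\ref{s:grade} we show that these matrices generate the same order as the seminormal form of the ungraded algebra. This gives our main result.

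\begin{THEOREM}\label{B}
Suppose that $R$ is a field and that $\A_n$ is one of the following $R$-algebras, with the admissible parameters of Section~\ref{s:def}:
\begin{enumerate}
\item a Brauer algebra $\B_n(\delta)$;
\item a cyclotomic Nazarov--Wenzl algebra $\W_n$;
\item a cyclotomic BMW algebra $\K_n$, where $q^2\ne1$ and $\operatorname{char}R\ne2$.
\end{enumerate}
Then $\A_n\cong\G_n$, for the residue datum of $\A_n$.
\end{THEOREM}

\begin{THEOREM}\label{C}
Each algebra $\A_n$ in Theorem~\ref{B} is graded cellular, with graded cellular basis $\{\psi_{\s\t}\}$. The graded dimension of $e(\bi)\A_ne(\bj)$ is $\sum t^{\deg\s+\deg\t}$, summed over the pairs $(\s,\t)$ of equal shape with residue sequences $\bi$ and $\bj$.
\end{THEOREM}

As far as we know, the gradings in characteristic $2$ and on the BMW algebras are new, as are the presentation and the graded cellular basis outside Li's case. We do not settle the BMW algebras in characteristic $2$.

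Several ideas are borrowed. The relations of $\G_n$ are an integral, cyclotomic form of those in \cite{BWW}. Comparing seminormal forms over a local ring is the method of \cite{HM3,Li}, and our matrices are adapted from \cite{Na,AMR,RX}. The spanning argument follows the Jones basic construction, as in \cite{BW,EG}.

\section{Preliminaries}

\subsection{The ungraded algebras}\label{s:def}
Let $R$ be a commutative ring. Fix $n,\ell\ge1$, with $\ell=1$ for Brauer algebras, and put $N=\ell^n(2n-1)!!$.

The algebra $\B_n(\delta)$ is generated by $S_k,E_k$ for $1\le k<n$. The $S_k$ satisfy the Coxeter relations, generators whose indices differ by more than $1$ commute, and, for $|k-r|=1$,
\begin{gather*}
E_k^2=\delta E_k,\qquad S_kE_k=E_kS_k=E_k,\\
E_kE_rE_k=E_k,\qquad E_kS_r=E_kE_rS_k,\qquad S_rE_k=S_kE_rE_k.
\end{gather*}

For $u_1,\dots,u_\ell\in R$ define $\omega_m$, an integer polynomial in the $u_a$, by
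\begin{equation}\label{adm}
\sum_{m\ge0}\omega_mz^{-m}=\tfrac12-z+\Bigl(z-\tfrac{(-1)^\ell}2\Bigr)\prod_a\frac{z+u_a}{z-u_a}.
\end{equation}
The algebra $\W_n$ is obtained from $\B_n(\omega_0)$ by adjoining commuting elements $X_1,\dots,X_n$, where $X_r$ commutes with $S_k,E_k$ for $r\ne k,k+1$, and
\begin{gather*}
S_kX_k-X_{k+1}S_k=E_k-1=X_kS_k-S_kX_{k+1},\qquad \textstyle\prod_a(X_1-u_a)=0,\\
E_k(X_k+X_{k+1})=0=(X_k+X_{k+1})E_k,\qquad E_1X_1^mE_1=\omega_mE_1.
\end{gather*}

Now let $q$, $\xi=q-q^{-1}$ and $u_1,\dots,u_\ell$ be units of $R$. Put $G^\circ(Z)=Z^{-\lfloor\ell/2\rfloor}\prod_a(Z-u_a)$ if $\ell$ is even. If $\ell$ is odd, choose $\sigma\in\{q,-q\}$ and divide this expression by $Z-\sigma$. Define
\begin{gather*}
\Omega^\circ(Z)=-\frac{qZ^2-q^{-1}}{Z^2-1}\,\frac{G^\circ(Z^{-1})}{G^\circ(Z)},\qquad \varrho=\Omega^\circ(0)=\Omega^\circ(\infty)^{-1},\\
\xi\sum_{m\ge0}\omega_mZ^{-m}=\Omega^\circ(Z)-\varrho+\frac{\xi Z^2}{Z^2-1}.
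\end{gather*}
The algebra $\K_n$ is generated by invertible elements $X_1,T_1,\dots,T_{n-1}$ satisfying the braid relations of type $B$. With $E_k$ defined by $T_k-T_k^{-1}=\xi(1-E_k)$ and $X_{k+1}=T_kX_kT_k$, the remaining relations are, for $|k-r|=1$,
\begin{gather*}
E_kT_k=T_kE_k=\varrho E_k,\qquad E_kE_rE_k=E_k,\qquad T_rT_kE_r=E_kE_r=E_kT_rT_k,\\
E_1X_1X_2=E_1=X_1X_2E_1,\qquad E_1X_1^mE_1=\omega_mE_1,\qquad \textstyle\prod_a(X_1-u_a)=0.
\end{gather*}
These are the admissible parameters of \cite{AMR,RX,WY}. For $\ell=1$, $\sigma=-q$ and $u_1=\varrho^{-1}$ we get the ordinary BMW algebra $\K_n(q,\varrho)$.

\begin{Proposition}\label{upper}
Each of $\B_n(\delta)$, $\W_n$ and $\K_n$ is spanned over $R$ by $N$ elements.
\end{Proposition}

For $\B_n(\delta)$ these are the Brauer diagrams. For $\W_n$ see \cite[Proposition 2.15]{AMR}, and \cite{Go} for arbitrary rings. For $\K_n$ see \cite{WY}.

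\subsection{Combinatorics}\label{s:comb}
A \emph{residue datum} consists of an abelian group $I$, an element $\hbar\ne0$ of $I$, elements $\kappa_1,\dots,\kappa_\ell\in I$, and possibly an element $\sigma$ with $2\sigma=\hbar$. The \emph{quantum characteristic} $e$ is the order of $\hbar$. Put
\begin{gather*}
P=\{\pm(\kappa_a+c\hbar)\mid 1\le a\le\ell,\ |c|<n\},\qquad \Lambda_i=\#\{a\mid\kappa_a=i\},\\
a_{ij}=2\delta_{ij}-\delta_{i,j+\hbar}-\delta_{j,i+\hbar},\qquad
\varsigma_i=\delta_{2i+\hbar,0}-\delta_{2i,0}+\delta_{i,\sigma}-\delta_{i,-\sigma}.
\end{gather*}
Here and below, terms involving $\sigma$ are omitted when there is no $\sigma$. Over a field $R$, the data of our three algebras are as follows.
\begin{enumerate}
\item For $\B_n(\delta)$, let $I$ be an abelian group containing $(R,+)$ and an element $\kappa_1$ with $2\kappa_1=\delta-1$, and let $\hbar=1$. The equalities between elements of $P$, which are all that we use, depend only on $\delta$.
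\item For $\W_n$, let $I=(R,+)$, $\hbar=1$ and $\kappa_a=(-1)^{\ell-1}u_a$.
\item For $\K_n$, let $I=R^\times$, $\hbar=q^2$ and $\kappa_a=u_a$. If $\ell$ is odd, include the element $\sigma$ chosen above.
\end{enumerate}
In all three cases $e$ is infinite, prime or invertible in $R$.

Multipartitions have $\ell$ components. The node $\alpha=(r,c,a)$, in row $r$ and column $c$ of component $a$, has residue $\res\alpha=\kappa_a+(c-r)\hbar$. The nodes \emph{below} $\alpha$ are those in later rows of component $a$ and those in later components. Let $\nu_i(\lambda)$ be the number of addable $i$-nodes of $\lambda$ minus the number of removable ones. Then $\nu_i(\lambda)=\Lambda_i-\sum_{\alpha\in\lambda}a_{i,\res\alpha}$. For an addable $i$-node $\alpha$, let $d_\alpha(\lambda)$ be the same difference, counting only nodes below $\alpha$. Put
\[
\partial_i(\lambda)=1+\varsigma_i+\nu_{-i}(\lambda)-\nu_i(\lambda).
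\]

A \emph{step} adds or removes one node. Let $\alpha$ be an addable $i$-node of $\lambda$. The step $\lambda\to\lambda+\alpha$ has residue $i$ and degree $d_\alpha(\lambda)$. The step $\lambda+\alpha\to\lambda$ has residue $-i$ and degree $d_\alpha(\lambda)+\partial_i(\lambda)$. The set $\T_n(\lambda)$ of \emph{up-down tableaux} consists of the walks of $n$ steps from $\emptyset$ to $\lambda$. Such a walk $\t$ has a residue sequence $\bi_\t\in P^n$, and $\deg\t$ is the sum of the degrees of its steps. For Brauer algebras in characteristic $0$ this is the degree function of \cite{Li}. The operators of removing and adding a node have commutator $\ell$, so counting closed walks of length $2n$ gives $\sum_\lambda|\T_n(\lambda)|^2=N$.

\subsection{Graded cellular algebras and KLR algebras}
A basis $\{\psi_{\s\t}\}$ is \emph{graded cellular} \cite{HM1} if $\psi_{\s\t}$ is homogeneous of degree $\deg\s+\deg\t$, an anti-involution $*$ sends $\psi_{\s\t}$ to $\psi_{\t\s}$, and for every element $a$
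\begin{equation}\label{cell}
\psi_{\s\t}a\equiv\sum_\u r_{\t\u}(a)\psi_{\s\u}
\end{equation}
modulo the span of the basis elements of higher shape, with $r_{\t\u}(a)$ independent of $\s$.

Let $\R_m$ be the cyclotomic KLR algebra of the quiver $i\to i+\hbar$ on $I$, with weight $(\Lambda_i)$. Modules are right modules, and $\langle d\rangle$ raises degrees by $d$. We use the following results.

\begin{Theorem}[{\cite{HM1}; \cite[Theorem 4.11]{BKW} and \cite{Ma}; \cite{HM2}}]\label{klr}
Assume the hypotheses of Theorem~\ref{A}. In $\R_m$ we have $e(\bi)=0$ unless $\bi$ is the residue sequence of a standard tableau. There are a partial order $\rhd$ on the multipartitions of $m$, orderings $\bi_\lambda$ of the residues of $\lambda$, and monomials $y_\lambda=y_1^{r_1}\cdots y_m^{r_m}e(\bi_\lambda)$ which together generate $\R_m$ as an ideal, with the following properties.

Let $\R^{\rhd\lambda}$ be the ideal generated by the $y_\mu$ with $\mu\rhd\lambda$. Let $S^\lambda$ be the submodule of $\R_m/\R^{\rhd\lambda}$ generated by the image $\bar y_\lambda$ of $y_\lambda$, graded so that $\deg\bar y_\lambda=\frac12\deg y_\lambda$. Then:
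\begin{enumerate}
\item $\Res S^\lambda$ has a graded filtration with subquotients $S^{\lambda-\alpha}\langle d_\alpha(\lambda-\alpha)\rangle$, one for each removable node $\alpha$;
\item $\Ind S^\lambda=S^\lambda\otimes_{\R_m}\R_{m+1}$ has a graded filtration with subquotients $S^{\lambda+\alpha}\langle d_\alpha(\lambda)\rangle$, one for each addable node $\alpha$.
\end{enumerate}
\end{Theorem}

The cited papers take all $\kappa_a$ in one coset of $\Z\hbar$. In general, crossings between different cosets are invertible and satisfy the braid relations exactly. So $\R_m$ is a direct sum of matrix algebras over tensor products of such algebras, with one factor for each coset, and $\Res$ and $\Ind$ act on one factor at a time. The theorem follows on taking tensor products of the $y_\lambda$ and the product order.

\section{The graded algebras $\G_n$}\label{s:alg}

\subsection{Some polynomials}
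Every variable below carries a residue. The variable $-z$ carries the negative of the residue of $z$, and on $e(\bi)$ the variable $y_r$ carries $i_r$. For $z,w$ of residues $i,j$ put
\begin{equation}\label{phi0}
\phi(z,w)=(w-z)^{\delta_{i,j+\hbar}-\delta_{ij}},\qquad G(z)=z^{\Lambda_i-\delta_{i\sigma}},
\end{equation}
and
\begin{equation}\label{Om}
\begin{aligned}
F(z,w)&=\phi(z,w)\phi(w,z),& Q(z,w)&=F(z,w)+\delta_{ij}(z-w)^{-2},\\
H_k(z)&=G(z)\prod_{r<k}F(z,y_r),& \Omega_k(z)&=-\phi(-z,z)\frac{H_k(-z)}{H_k(z)}.
\end{aligned}
\end{equation}
Then $Q$ is a polynomial and $\phi(z,w)=\phi(-w,-z)$. Hence
\begin{equation}\label{sym}
F(z,w)=F(w,z)=F(-z,-w),\qquad \Omega_k(z)\Omega_k(-z)=F(z,-z).
\end{equation}
Expanding at $z=\infty$, define a polynomial $\pi_k(z)$ and coefficients $\omega_{k,m}$ by
\begin{equation}\label{exp}
\Omega_k(z)+\frac{\delta_{2i,0}}{2z}=\pi_k(z)+\sum_{m\ge0}\omega_{k,m}z^{-m-1}.
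\end{equation}
All coefficients lie in $\Z[y_1,\dots,y_{k-1}]$. To see this, write $H_k=U/V$, where the polynomials $U,V$ have leading coefficients $\pm1$. The claim is clear if $2i\ne0$. If $2i=0$, the left side of \eqref{exp} is
\begin{equation}\label{int}
\frac{U(z)V(z')-U(z')V(z)}{z-z'}\bigg|_{z'=-z}\cdot\frac1{U(z)V(-z)},
\end{equation}
whose first factor is a polynomial. This is why characteristic $2$ is allowed.

\subsection{Generators and relations}
We write $f[z,z']=(f(z)-f(z'))/(z-z')$, $f[z,z',z'']$ for the second divided difference, and $Q[z,z';w]$ for the divided difference of $Q$ in its first variable. If $f$ is a polynomial in the $y_r$ and $y_r'$, then $f\star a$ means that $y'_r$ acts on $a$ as left multiplication by $y_r$, and $y_r$ acts as right multiplication.

\begin{Definition}
The $R$-algebra $\G_n$ has generators $e(\bi)$ for $\bi\in P^n$, $y_1,\dots,y_n$, and $\psi_k,\epsilon_k$ for $1\le k<n$. Its relations are as follows.

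\emph{Idempotent and commutation relations.} The $e(\bi)$ are orthogonal idempotents with sum $1$. The $y_r$ commute with each other and with the $e(\bi)$. The elements $\psi_k,\epsilon_k$ commute with $y_r$ for $r\ne k,k+1$, and with $\psi_r,\epsilon_r$ for $|r-k|>1$. We have $e(\bj)\epsilon_ke(\bi)=0$ unless $i_k+i_{k+1}=0=j_k+j_{k+1}$ and $i_r=j_r$ for all $r\ne k,k+1$. Moreover
\begin{gather}
y_1^{\Lambda_{i_1}}e(\bi)=0,\qquad \psi_ke(\bi)=e(\bi s_k)\psi_k,\label{r1}\\
(y_k+y_{k+1})\epsilon_k=0=\epsilon_k(y_k+y_{k+1}),\label{r2}\\
(\psi_ky_k-y_{k+1}\psi_k)e(\bi)=e(\bi s_k)(\epsilon_k-1)e(\bi)=(y_k\psi_k-\psi_ky_{k+1})e(\bi).\label{r3}
\end{gather}

\emph{Tangle relations.} For $|k-r|=1$,
\begin{equation}\label{r4}
\epsilon_k\epsilon_r\epsilon_k=\epsilon_k,\qquad \epsilon_k\psi_r=\epsilon_k\epsilon_r\psi_k,\qquad \psi_r\epsilon_k=\psi_k\epsilon_r\epsilon_k.
\end{equation}

\emph{Loop relations.} If $i_k+i_{k+1}=0$ and $\bj$ agrees with $\bi$ outside $k,k+1$, then
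\begin{equation}\label{r5}
\epsilon_ky_k^me(\bi)\epsilon_ke(\bj)=\omega_{k,m}\epsilon_ke(\bj),
\end{equation}
where $\omega_{k,m}$ is formed with $z$ of residue $i_k$.

\emph{Untwist and inverse relations.}
\begin{gather}
\epsilon_k\psi_ke(\bi)=\epsilon_k\pi_k(y_{k+1})e(\bi),\qquad e(\bi)\psi_k\epsilon_k=e(\bi)\pi_k(y_{k+1})\epsilon_k,\label{r6}\\
\psi_k^2e(\bi)=Q(y_k,y_{k+1})e(\bi)+\pi_k[y'_{k+1},y_{k+1}]\star e(\bi)\epsilon_ke(\bi).\label{r7}
\end{gather}

\emph{Braid relations.} Write $\{a\}=e(\bi s_ks_{k+1}s_k)\,a\,e(\bi)$. Then
\begin{equation}\label{r8}
\begin{aligned}
&(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e(\bi)=-Q[y_k,y_{k+2};y_{k+1}]\star\{1\}\\
&\qquad+Q[y'_{k+1},y_{k+1};y_{k+2}]\star\{\epsilon_{k+1}\epsilon_k\}+Q[y'_{k+1},y_{k+1};y_k]\star\{\epsilon_k\epsilon_{k+1}\}\\
&\qquad+\pi_k[y'_{k+1},y_{k+1},-y_{k+2}]\star\{\epsilon_k\}-\pi_{k+1}[y'_{k+2},y_{k+2},y_k]\star\{\epsilon_{k+1}\}.
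\end{aligned}
\end{equation}
Terms that vanish by the idempotent relations are omitted. In the others, the arguments of each divided difference carry the same residue.
\end{Definition}

The relations are stable under reversing products, so $\G_n$ has an anti-involution $*$ fixing the generators. Let $\deg_k(\bi)$ be $1$ plus the degree of the homogeneous rational function $\Omega_k(z)$, where $z$ has residue $i_k$. Put
\[
\deg y_ke(\bi)=2,\qquad \deg\psi_ke(\bi)=-a_{i_k,i_{k+1}},\qquad \deg e(\bj)\epsilon_ke(\bi)=\deg_k(\bj)+\deg_k(\bi),
\]
and $\deg e(\bi)=0$. Since $F$ has degree $-a_{ij}$, we have
\begin{equation}\label{deg}
\deg_k(\bi)=1+\varsigma_{i_k}+\Lambda_{-i_k}-\Lambda_{i_k}+\sum_{r<k}(a_{i_k,i_r}-a_{i_k,-i_r}).
\end{equation}
If $i_k+i_{k+1}=0$, then \eqref{sym} and \eqref{deg} give
\begin{equation}\label{deg2}
\deg_k(\bi)+\deg_k(\bi s_k)=2-a_{i_k,i_{k+1}},\qquad \deg_k(\bi)+\deg_{k+1}(\bi)=0.
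\end{equation}
The polynomials $\pi_k$ and $\omega_{k,m}$, with $z$ of residue $i_k$, are homogeneous of degrees $\deg_k(\bi)-1$ and $\deg_k(\bi)+m$ in their variables. Together with \eqref{deg} and \eqref{deg2}, this shows that each relation is homogeneous once idempotents are placed on both sides. So $\G_n$ is $\Z$-graded.

For $m\le n$ define $\G_m$ using the same set $P$. There are homomorphisms $\G_m\to\G_{m+1}$ with $e(\bi)\mapsto\sum_je(\bi\vee j)$, where $\vee$ is concatenation. We also write $\G_m$ for the image. Let $J_m$ be the ideal of $\G_m$ generated by the $\epsilon_k$. Setting $\epsilon_k=0$ leaves the KLR relations, in the convention of \cite{BK,HM1} after negating all $y_k$ and $\psi_k$. Under the hypotheses of Theorem~\ref{A} the idempotents $e(\bi)$ with $\bi\notin P^m$ vanish in $\R_m$, so $\G_m/J_m\cong\R_m$.

\section{A spanning set of $\G_n$}\label{s:span}

In this section we assume the hypotheses of Theorem~\ref{A}.

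\subsection{Removing the last strand}
Let $\D_m\subseteq\G_m$ be generated by the $e(\bi)$ and the $y_r$.

\begin{Lemma}\label{tower}
For $1\le m<n$ we have
\[
\G_{m+1}=\G_m\D_{m+1}+\G_m\psi_m\G_m+\G_m\epsilon_m\G_m,\qquad \epsilon_m\G_{m+1}=\epsilon_m\G_m.
\]
Consequently $J_{m+1}=\G_m\epsilon_m\G_m$.
\end{Lemma}

\begin{proof}
Put $\D=\D_{m+1}$. It is generated by $\D_m$ and a subalgebra $\D'$ that commutes with $\G_m$, namely the one generated by $y_{m+1}$ and the $\sum_\bi e(\bi\vee j)$. The relations give
\begin{equation}\label{inc}
\begin{gathered}
\epsilon_m\D=\epsilon_m\D_m,\qquad \epsilon_m\D\epsilon_m\subseteq\epsilon_m\D,\qquad \epsilon_m\psi_m\in\epsilon_m\D,\qquad \psi_m^2\in\D+\D\epsilon_m\D,\\
\D'\psi_m\subseteq\psi_m\D_m+\D+\D\epsilon_m\D,\qquad \D\psi_m\subseteq\psi_m\D+\D+\D\epsilon_m\D,
\end{gathered}
\end{equation}
and their images under $*$. So the right side $M$ of the first formula is a $*$-stable bimodule over $\G_m$ and $\D$, and $\epsilon_m\G_m\D=\epsilon_m\G_m$. It remains to prove, for $g\in\G_m$, that
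\[
\epsilon_mg\epsilon_m,\ \epsilon_mg\psi_m\in\epsilon_m\G_m,\qquad \psi_mg\psi_m\in M.
\]
As $\G_{m-1}$ commutes with $\psi_m$ and $\epsilon_m$, induction on $m$ lets us assume that $g\in\D_m$, $g=\epsilon_{m-1}$ or $g=\psi_{m-1}$.

The case $g\in\D_m$ follows from \eqref{inc}. For $g=\epsilon_{m-1}$, by \eqref{r4} the three products are $\epsilon_m$, $\epsilon_m\psi_{m-1}$ and $\psi_{m-1}\epsilon_m\psi_{m-1}$. For $g=\psi_{m-1}$, the third product lies in $M$ by \eqref{r8}. The first two are $\epsilon_m\epsilon_{m-1}\psi_m\epsilon_m$ and $\epsilon_m\epsilon_{m-1}\psi_m^2$, which lie in $\epsilon_m\epsilon_{m-1}(\D+\D\epsilon_m\D)$. This is contained in $\epsilon_m\G_m\D$, because $\epsilon_{m-1}\D\epsilon_m=\epsilon_{m-1}\epsilon_m\D_{m-1}$.

Finally, \eqref{r4} shows that $\epsilon_m$ generates $J_{m+1}$ as an ideal.
\end{proof}

For $m\le n$ with $n-m$ even put $\epsilon_{m,n}=\epsilon_{m+1}\epsilon_{m+3}\cdots\epsilon_{n-1}$. This element commutes with $\G_m$. For an $\R_m$-module $V$ define the $\G_n$-module
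\[
\Delta_n(V)=V\otimes_{\G_m}\epsilon_{m,n}\G_n.
\]
The functor $\Delta_n$ is right exact.

\begin{Lemma}\label{branch}
Let $\Delta'$ be the image of the map $\Delta_{n-1}(\Res V)\to\Delta_n(V)$ given by $v\otimes a\mapsto v\otimes\epsilon_{m,n}a$, with $\Delta'=0$ if $m=0$. If $m=n$ then $\Delta'=\Delta_n(V)$. If $m<n$ then $v\otimes g\otimes a\mapsto v\otimes\epsilon_{m,n}ga$ defines a surjection $\Delta_{n-1}(\Ind V)\to\Delta_n(V)/\Delta'$.
\end{Lemma}

\begin{proof}
The case $m=n$ is clear, so let $m<n$. Repeated use of $\epsilon_k\epsilon_{k+1}\epsilon_k=\epsilon_k$ gives $\epsilon_{m,n}=\epsilon_{m,n}\epsilon_{m+1,n-1}\epsilon_{m,n-2}$. By Lemma~\ref{tower}, therefore, $\epsilon_{m,n}\G_n=\epsilon_{m,n}\epsilon_{m+1,n-1}\G_{n-1}$. So the stated formula defines a surjection
\[
V\otimes_{\G_m}\G_{m+1}\otimes_{\G_{m+1}}\epsilon_{m+1,n-1}\G_{n-1}\longrightarrow\Delta_n(V).
\]
The terms with $g\in J_{m+1}=\G_m\epsilon_m\G_m$ map into $\Delta'$, since $\epsilon_m\epsilon_{m+1,n-1}=\epsilon_{m-1,n-1}$. The quotient of the source by these terms is $\Delta_{n-1}(\Ind V)$.
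\end{proof}

\subsection{The elements $\psi_{\s\t}$}
Consider a step $\mu\to\lambda$ that adds or removes the $i$-node $\alpha$, and put $m=|\lambda|$. Write $d_\alpha$ for $d_\alpha$ of the smaller of $\lambda$ and $\mu$. Theorem~\ref{klr} provides a homogeneous element
\[
g_{\lambda\mu}\in e(\bi_\lambda)\G_me(\bi_\mu\vee i)\ \text{ if }\lambda=\mu+\alpha,\qquad
g_{\lambda\mu}\in e(\bi_\lambda\vee i)\G_{m+1}e(\bi_\mu)\ \text{ if }\mu=\lambda+\alpha,
\]
such that $\bar y_\lambda g_{\lambda\mu}$, respectively $\bar y_\lambda\otimes g_{\lambda\mu}$, represents the generator $\bar y_\mu$ of the subquotient of $\Res S^\lambda$, respectively $\Ind S^\lambda$, indexed by $\alpha$. Thus
\begin{equation}\label{degg}
\deg\bar y_\lambda+\deg g_{\lambda\mu}=\deg\bar y_\mu+d_\alpha.
\end{equation}

Suppose that $\t\in\T_n(\lambda)$ consists of $\t'\in\T_{n-1}(\mu)$ followed by this step. Let $\bj_\t\in P^n$ be $\bi_\lambda\vee(-i,i,\dots,-i,i)$ if the step adds $\alpha$, and $\bi_\lambda\vee(i,-i,\dots,i,-i)$ if it removes $\alpha$. Starting from $1$ for the empty walk, define
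\[
v_\t=e(\bj_\t)\,g_{\lambda\mu}\,\epsilon_{|\mu|,n-1}\,v_{\t'},\qquad
\psi_{\s\t}=v_\s^*\,y_\lambda\,\epsilon_{m,n}\,v_\t.
\]
The factor $e(\bj_\t)$ may be dropped from $\epsilon_{m,n}v_\t$. Indeed, the two products of $\epsilon$'s force the residues to alternate in sign, starting from the residue $i$ fixed by $g_{\lambda\mu}$.

\begin{Lemma}\label{homog}
The element $\psi_{\s\t}=e(\bi_\s)\psi_{\s\t}e(\bi_\t)$ is homogeneous of degree $\deg\s+\deg\t$.
\end{Lemma}

\begin{proof}
By induction $v_\t=e(\bj_\t)v_\t e(\bi_\t)$, so each product of $\epsilon$'s above lies between two specified idempotents. Hence $v_\t$ and $\psi_{\s\t}$ are homogeneous. Put $D(\t)=\sum_k\deg_k(\bj_\t)$, summed over $k=m+1,m+3,\dots,n-1$. It suffices to show that
\[
\deg\bar y_\lambda+D(\t)+\deg v_\t=\deg\t.
\]
By \eqref{deg}, a pair of residues $j,-j$ does not affect later values of $\deg_k$, and $\deg_{m+1}(\bi_\lambda\vee j)=\partial_j(\lambda)$. Let $f=(n-m)/2$. By \eqref{degg}, the left side exceeds its value for $\t'$ by
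\[
d_\alpha+f\partial_{-i}(\lambda)+f\partial_i(\mu)\quad\text{or}\quad d_\alpha+f\partial_i(\lambda)+(f-1)\partial_{-i}(\mu),
\]
according as the step adds or removes $\alpha$. By \eqref{deg2} these are $d_\alpha$ and $d_\alpha+\partial_i(\lambda)$, as required.
\end{proof}

Order the shapes by $\mu>\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu\rhd\lambda$.

\begin{Proposition}\label{span}
The elements $\psi_{\s\t}$ span $\G_n$ and satisfy \eqref{cell} and $\psi_{\s\t}^*=\psi_{\t\s}$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{branch}, Theorem~\ref{klr}, right exactness and induction on $n$, the elements $\bar y_\lambda\otimes\epsilon_{m,n}v_\t$ with $\t\in\T_n(\lambda)$ span $\Delta_n(S^\lambda)$.

The ideal $J_m$ and the $y_\mu$ with $|\mu|=m$ generate $\G_m$ as an ideal, and $\epsilon_{m-1}\epsilon_{m,n}=\epsilon_{m-2,n}$. By induction on $m$, the element $\epsilon_{m,n}$ lies in the ideal generated by the $y_\mu\epsilon_{|\mu|,n}$ with $|\mu|\le m$. In particular all these elements together generate $\G_n$ as an ideal.

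Let $\G^{>\lambda}$ be the ideal generated by those with $\mu>\lambda$. It contains $J_m\epsilon_{m,n}$, so $\bar y_\lambda g\otimes a\mapsto y_\lambda ga$ is a well defined homomorphism $\Delta_n(S^\lambda)\to\G_n/\G^{>\lambda}$. Therefore, modulo $\G^{>\lambda}$, every $y_\lambda\epsilon_{m,n}a$ is a linear combination of the $y_\lambda\epsilon_{m,n}v_\t$. Applying this on both sides by means of $*$, and using downward induction on $\lambda$, we see that the $\psi_{\s\t}$ span $\G_n$ and that those of shape greater than $\lambda$ span $\G^{>\lambda}$. Replacing $a$ by $v_\t a$ gives \eqref{cell}. The last claim holds because $y_\lambda$ and $\epsilon_{m,n}$ commute and are fixed by $*$.
\end{proof}

Lemma~\ref{homog} and Proposition~\ref{span} prove Theorem~\ref{A}.

\section{Seminormal forms}\label{s:semi}

From now on $R$ is a field and $\A_n$ is as in Theorem~\ref{B}.

\subsection{Deformations}
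We choose a complete Noetherian local domain $\O$, with maximal ideal $\m$, residue field $R$ and fraction field $K$. We also choose an abelian group $\Gamma$, written additively, with a residue homomorphism $\res\colon\Gamma\to I$ and a \emph{value map} $x\colon\Gamma\to K$.

\emph{The additive case}, for $\B_n(\delta)$ and $\W_n$. Let $\O=C[[t_1,\dots,t_\ell]]$, where $C=R$ in characteristic $0$ and $C$ is a Cohen ring of $R$ otherwise. So $K$ has characteristic $0$. For $\W_n$ let $\tilde u_a$ be $t_a$ plus a lift of $\kappa_a$ to $C$. For $\B_n(\delta)$ let $\tilde\delta$ be $t_1$ plus a lift of $\delta$, and put $\tilde u_1=(\tilde\delta-1)/2\in K$. In both cases all $\tilde u_a\pm\tilde u_b$ lie in $\O$. Take
\[
\Gamma=(K,+),\quad I=K/\m,\quad \tilde\hbar=1,\quad x(c)=c,\quad h=1,\quad \beta=0.
\]
This choice of $I$ gives the same set $P$ and the same algebra $\G_n$ as before.

\emph{The multiplicative case}, for $\K_n$. Let $\O=R[[t_0,\dots,t_\ell]]$, $\tilde q=q(1+t_0)$, $\tilde u_a=u_a(1+t_a)$ and $\tilde\sigma=\sigma(1+t_0)$. Take
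\[
\Gamma=\O^\times,\quad I=R^\times,\quad \tilde\hbar=\tilde q^2,\quad x(c)=\frac{c-\res c}{c+\res c},\quad h=\beta=x(\tilde\hbar).
\]

\emph{The trivial case} is the additive case with $I$ replaced by $0$. This is the only place where we allow $\hbar=0$.

In each case $\tilde\hbar,\tilde u_1,\dots,\tilde u_\ell$ are $\Z$-linearly independent in $\Gamma$. The map $x$ is odd, is injective on the elements of each residue, and satisfies $x(c+\tilde\hbar)=(x(c)+h)/(1+\beta x(c))$. Inside a function of values we write $c$ for $x(c)$. For $z,w$ of residues $i,j$ we replace \eqref{phi0} by
\begin{equation}\label{phi1}
\phi(z,w)=\frac{(w-z+h-\beta zw)^{\delta_{i,j+\hbar}}}{(w-z)^{\delta_{ij}}},\qquad
G(z)=(z-\tilde\sigma)^{-\delta_{i\sigma}}\prod_{a:\,\kappa_a=i}(z-\tilde u_a),
\end{equation}
and keep the definitions \eqref{Om} and \eqref{exp}. Again $Q$ is a polynomial, $\phi(z,w)=\phi(-w,-z)$, and \eqref{sym} holds.

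The \emph{content} of the step adding the node $(r,s,a)$ is $\tilde u_a+(s-r)\tilde\hbar$. The reverse step has the negative content. Let $C(\lambda)$ be the set of contents of the steps from $\lambda$, and $C_i(\lambda)$ the subset of residue $i$. A step from $\lambda$ is determined by its content $c$, and we write $\lambda+c$ for its end. Walks are written as sequences of contents. A \emph{return} is a walk $(c,-c)$.

\begin{Lemma}\label{walks}
\begin{enumerate}
\item $C(\lambda)\cap-C(\lambda)=\emptyset$. If $c\in C(\lambda)\cap C(\lambda+d)$, then $d\notin\{\pm c,\pm c\pm\tilde\hbar\}$.
\item If the walk $(c,d)$ is not a return, the only other possible walk of length two with the same ends is $(d,c)$. It exists if and only if $c-d\ne\pm\tilde\hbar$.
\item If $(c_1,c_2,c_3)$ and $(c_3,c_2,c_1)$ are both walks from $\lambda$, then either they equal $(c,-c,c)$, or the $c_r$ are distinct, no two are opposite, and all six orderings are walks.
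\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (1) and (2) are immediate from the shape of the rim of a Young diagram. In (3), $c_3\ne-c_1$ by (1). If $c_2=-c_1$, then $c_1\in C(\lambda)$ and $-c_1\in C(\lambda+c_3)$. A diagonal can change between addable and removable in one step only if the step is on that diagonal, so $c_3=c_1$. The case $c_2=-c_3$ is symmetric. Otherwise, since two nodes of one diagonal cannot both be added, or both be removed, within three steps, the two walks move the same three nodes in opposite orders. So no order between these nodes is forced.
\end{proof}

If the first $k-1$ steps of a walk lead to $\lambda$, substituting their values for $y_1,\dots,y_{k-1}$ turns $\Omega_k$ and $\pi_k$ into functions $\Omega_\lambda$ and $\pi_\lambda$. These depend only on $\lambda$, because
\begin{equation}\label{slide}
\Omega_{\lambda+c}(z)=\Omega_\lambda(z)\,F(z,-c)/F(z,c).
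\end{equation}

\begin{Lemma}\label{pf}
There are nonzero scalars $\gamma(\lambda,c)$, with $\gamma(\lambda+c,-c)=\gamma(\lambda,c)^{-1}$, such that for $z$ of residue $i$
\[
\Omega_\lambda(z)=\pi_\lambda(z)-\frac{\delta_{2i,0}}{2z}+\sum_{c\in C_i(\lambda)}\frac{\gamma(\lambda,c)}{z-c}.
\]
\end{Lemma}

\begin{proof}
Compute with a walk that only adds nodes. A node of content $c$ contributes to $H_k$ zeros at $c\pm\tilde\hbar$ and a double pole at $c$. After telescoping, $H_k$ has simple zeros at the contents of the addable nodes, and simple poles at those of the removable nodes and at $\tilde\sigma$. The pole of $H_k(-z)$ at $-\tilde\sigma$ is cancelled by $\phi(-z,z)$. If $2i=0$, then $\phi(-z,z)$ has residue $\frac12$ at $z=0$, where $H_k(-z)/H_k(z)=1$. This proves the formula.

Put $\gamma=\gamma(\lambda,c)$, $F_0=F(c,-c)\ne0$, and let $F_1$ be the derivative of $F(z,-c)$ at $z=c$. Write $\Omega_\lambda(z)=\gamma(z-c)^{-1}(1+\tau(z-c)+\cdots)$. By \eqref{sym} the derivative of $F(z,-z)$ at $c$ is $2F_1$. Also $F(z,c)=Q(z,c)-(z-c)^{-2}$ for $z$ of the same residue as $c$. So \eqref{sym} and \eqref{slide} give
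\begin{equation}\label{loc}
\begin{aligned}
\Omega_\lambda(-z)&=\gamma^{-1}(z-c)\bigl(F_0+(2F_1-\tau F_0)(z-c)+\cdots\bigr),\\
\Omega_{\lambda+c}(z)&=-\gamma(z-c)\bigl(F_0+(F_1+\tau F_0)(z-c)+\cdots\bigr).
\end{aligned}
\end{equation}
The second line and \eqref{sym} show that $\Omega_{\lambda+c}$ has residue $\gamma^{-1}$ at $-c$.
\end{proof}

\begin{Lemma}\label{ab}
There are nonzero scalars $a(\lambda,c)$ and $b(\lambda,c)$, for $c\in C(\lambda)$, such that
\begin{equation}\label{abeq}
\begin{gathered}
a(\lambda,c)b(\lambda,c)=\gamma(\lambda,c),\qquad b(\lambda,c)a(\lambda+c,-c)=1,\\
\phi(c,d)\,a(\lambda+d,c)=\phi(d,-c)\,a(\lambda,c)\quad\text{if }c\in C(\lambda)\cap C(\lambda+d).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
If $c$ adds a node, put $a(\lambda,c)=\prod\phi(d,-c)/\phi(c,d)$. Here $d$ runs over the contents, with multiplicity, of the nodes of $\lambda$ with $d\notin\{c,c\pm\tilde\hbar\}$. Then put $a(\lambda+c,-c)=a(\lambda,c)/\gamma(\lambda,c)$, and $b=\gamma/a$ for all steps. The first two equations follow from Lemma~\ref{pf}. The third holds when $c$ adds a node, by Lemma~\ref{walks}(1) and the symmetry of $\phi$. For the reverse step, \eqref{slide} gives
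\[
\frac{a(\lambda+c+d,-c)}{a(\lambda+c,-c)}=\frac{\phi(d,-c)}{\phi(c,d)}\,\frac{F(c,d)}{F(c,-d)}=\frac{\phi(d,c)}{\phi(-c,d)}.\qedhere
\]
\end{proof}

\subsection{The relations of $\G_n$}
Fix any scalars satisfying \eqref{abeq}. We define operators on the $K$-span of the walks from $\emptyset$, all preserving the end of the walk. Let $e(\bi)$ project onto the walks with residue sequence $\bi$, and let $x_k$ multiply a walk by the value of its $k$-th step. Let $\lambda$ be the multipartition reached after $k-1$ steps. The operator $\cap_k$ deletes steps $k,k+1$, with coefficient $a(\lambda,c)$, if they form a return $(c,-c)$, and is zero otherwise. The operator $\cup_k$ inserts $\sum_cb(\lambda,c)\,(c,-c)$ in these positions. Put $\epsilon_k=\cup_k\cap_k$.

The operator $\psi_k$ changes only steps $k,k+1$. Its entry from $(c,d)$ to a walk $(c',d')$ with the same ends is $0$ unless $\res d'=\res c$, and then it is
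\begin{equation}\label{psi}
\phi(c,d)\quad\text{if }d'=c,\qquad \frac{\langle\epsilon_k-1\rangle}{c-d'}\quad\text{if }d'\ne c.
\end{equation}
Here $\langle\cdot\rangle$ denotes the corresponding entry of an operator. Entries of the first kind are called \emph{swaps}.

\begin{Proposition}\label{rep}
In all three cases these operators satisfy the relations of $\G_n$, with $x_k$ in place of $y_k$, with \eqref{phi1} in place of \eqref{phi0}, and with $\prod_{a:\,\kappa_a=i_1}(x_1-\tilde u_a)e(\bi)=0$ as the cyclotomic relation.
\end{Proposition}

\begin{proof}
The operators $\psi_k$ and $\epsilon_k$ change only the $k$-th vertex of a walk, in a way that depends only on that vertex and its two neighbours. With \eqref{psi}, this gives the idempotent and commutation relations \eqref{r1}--\eqref{r3}. Lemma~\ref{pf} gives \eqref{r5}. For the other relations we write $1,2,3,4$ for $k,k+1,k+2,k+3$.

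\emph{Tangle relations.} By \eqref{abeq}, $\cap_1\cup_2=1=\cap_2\cup_1$. We claim that
\begin{equation}\label{fork}
\cap_1\psi_2=\cap_2\psi_1,\qquad \psi_1\cup_2=\psi_2\cup_1.
\end{equation}
For the first equation, compare the entries from $(c,d,f)$ to $(c')$. Both vanish unless $\res c'=\res d$. If $c'=d$, then $f=-c$, and the entries are $\phi(d,-c)a(\lambda,c)$ and $\phi(c,d)a(\lambda+d,c)$, which agree by \eqref{abeq}. Otherwise they are
\[
\frac{\langle\cap_2-\cap_1\rangle}{d-c'}\quad\text{and}\quad\frac{\langle\cap_1-\cap_2\rangle}{c+f}.
\]
The numerators vanish unless $(d,c')=(-c,f)$ or $(d,c')=(-f,c)$, and then the two entries agree. It follows that $\psi_1=\cap_3\psi_2\cup_1$, and hence $\psi_1\cup_2=\cap_3\psi_2\cup_4\cup_1=\psi_2\cup_1$. This proves \eqref{fork}, and \eqref{r4} follows.

\emph{Untwist and inverse relations.} On a walk $(c,d)$ that is not a return, with residues $i,j$, the operator $\psi_1^2$ acts as $F(c,d)+\delta_{ij}(c-d)^{-2}=Q(c,d)$. This includes the case where $(d,c)$ is not a walk, since then $F(c,d)=0$.

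Now let $c\in C_i(\lambda)$, and put $\gamma=\gamma(\lambda,c)$ and $\iota=\delta_{2i,0}$. The entry of $\psi_1$ from $(c,-c)$ to $(c',-c')$, for $c'\in C_{-i}(\lambda)$, is $(b(\lambda,c')a(\lambda,c)-\delta_{cc'})/(c+c')$. By Lemma~\ref{pf},
\[
Y(z):=\sum_{c'\in C_{-i}(\lambda)}\frac{\gamma(\lambda,c')}{z+c'}-\frac\iota{2z}=\pi_\lambda(-z)-\Omega_\lambda(-z).
\]
So $Y(c)=\pi_\lambda(-c)$ by \eqref{loc}. The entries of $\cap_1\psi_1$ and $\psi_1\cup_1$ at $(c,-c)$ are $a(\lambda,c)Y(c)$ and $b(\lambda,c)Y(c)$, which gives \eqref{r6}.

For $c''\in C_i(\lambda)$ different from $c$, the entry of $\psi_1^2$ from $(c,-c)$ to $(c'',-c'')$ is $b(\lambda,c'')a(\lambda,c)$ times
\[
\sum_{c'}\frac{\gamma(\lambda,c')}{(c+c')(c''+c')}-\frac\iota{2cc''}=\frac{Y(c)-Y(c'')}{c''-c}=\pi_\lambda[-c'',-c].
\]
The diagonal entry is $-\gamma Y'(c)+\iota/(4c^2)$. By \eqref{loc} this equals $\gamma\pi'_\lambda(-c)+F_0+\iota/(4c^2)=\gamma\pi_\lambda'(-c)+Q(c,-c)$. This proves \eqref{r7}.

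\emph{Braid relations.} Let $\mathcal B$ be the left side of \eqref{r8}, and let $\mathcal Z$ be the left side minus the right side. Move $x_3$ through $\mathcal B$ using \eqref{r3}. By \eqref{r4}, $\psi_1\epsilon_2\psi_1=\psi_2\epsilon_1\psi_2$, $\psi_2\epsilon_1=\psi_1\epsilon_2\epsilon_1$ and $\epsilon_2\psi_1=\epsilon_2\epsilon_1\psi_2$. So we obtain
\[
x_3\mathcal B-\mathcal Bx_1=\{\psi_1^2-\psi_2^2-\psi_1^2\epsilon_2\epsilon_1+\epsilon_2\epsilon_1\psi_2^2\}.
\]
By \eqref{r7}, \eqref{r2} and \eqref{r4}, this equals
\begin{align*}
&\bigl(Q(x_1,x_2)-Q(x_3,x_2)\bigr)\star\{1\}-\bigl(Q(x_2',x_3)-Q(x_2,x_3)\bigr)\star\{\epsilon_2\epsilon_1\}\\
&+\bigl(\pi_1[x_2',x_2]-\pi_1[x_2',-x_3]\bigr)\star\{\epsilon_1\}-\bigl(\pi_2[x_3',x_3]-\pi_2[x_1,x_3]\bigr)\star\{\epsilon_2\}.
\end{align*}
Now $x_3'-x_1$ acts as $x_2-x_2'$ on $\epsilon_2\epsilon_1$, as $0$ on $\epsilon_1\epsilon_2$, and as $x_2+x_3$ on $\epsilon_1$. So the last display is $x_3'-x_1$ applied to the right side of \eqref{r8}. Thus $x_3\mathcal Z=\mathcal Zx_1$. The same argument with all products reversed gives $x_1\mathcal Z=\mathcal Zx_3$.

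Hence $\mathcal Z$ can have a nonzero entry only from $(c_1,c_2,c_3)$ to $(c_3,c_2,c_1)$. In the second case of Lemma~\ref{walks}(3), both triple products have entry $\phi(c_1,c_2)\phi(c_1,c_3)\phi(c_2,c_3)$, and the right side of \eqref{r8} has entry $0$. It remains to check the diagonal entry at $(c,-c,c)$.

The diagonal entry of $\psi_2$ at $(c',-c',c)$ is $(1-\delta_{cc'}\gamma^{-1})/(c+c')$. So the entry of $\psi_1\psi_2\psi_1$ is
\[
\gamma\sum_{c'}\frac{\gamma(\lambda,c')}{(c+c')^3}+\frac\iota{8c^3}\Bigl(\frac{(\gamma-1)^3}\gamma-\gamma^2\Bigr)=\frac\gamma2Y''(c)+\frac\iota{8c^3}(\gamma+3-\gamma^{-1}).
\]
The entry of $\psi_2\psi_1\psi_2$ is the same expression with $(\lambda,c,\gamma)$ replaced by $(\lambda+c,-c,\gamma^{-1})$. By \eqref{loc}, the difference is
\[
\frac\gamma2\pi_\lambda''(-c)-\frac1{2\gamma}\pi''_{\lambda+c}(c)-3F_1+\frac{3\iota}{4c^3}.
\]
The first two terms are the entries of the last two terms of \eqref{r8}. The rest is $-3Q_1$, where $Q_1=F_1-\iota/(4c^3)$ is the derivative of $Q(z,-c)$ at $c$. Each of the first three terms of \eqref{r8} contributes $-Q_1$, because $Q(-z,-w)=Q(z,w)$. Hence $\mathcal Z=0$.
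\end{proof}

\begin{Lemma}\label{full}
The operators $e(\bi),x_k,\psi_k,\epsilon_k$ generate the $K$-algebra $\bigoplus_\lambda\operatorname{End}_K(K\T_n(\lambda))$, of dimension $N$.
\end{Lemma}

\begin{proof}
The $e(\bi)$ and $x_k$ separate the walks. All swaps, and all entries of $\epsilon_k$ between returns, are nonzero. So it suffices to connect any two walks of the same shape by such moves. A removal that follows an addition can be moved to the left, by a swap or by $(d,c,-c)\to(d,-d,d)$. In this way each walk is connected to a string of returns $(\tilde u_1,-\tilde u_1)$ followed by a standard tableau. Standard tableaux of one shape are connected by swaps.
\end{proof}

\subsection{The relations of $\A_n$}
Let $\A_n^\O$ be the algebra over $\O$ with the lifted parameters. For $\W_n$ these are the $(-1)^{\ell-1}\tilde u_a$.

In the additive case let $\phi^\circ,G^\circ$ be the functions \eqref{phi1} of the trivial case, and put $D(c,d)=c-d$. In the multiplicative case we drop the tildes from the parameters, regard contents as elements of $K^\times$, take $G^\circ$ from Section~\ref{s:def}, and put
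\[
\phi^\circ(c,d)=\frac{qd-q^{-1}c}{d-c},\qquad D(c,d)=\frac{c-d}{\xi d}.
\]
In both cases $\phi^\circ+1/D$ is constant. Define $\Omega^\circ_\lambda$ from $\phi^\circ,G^\circ$ as before, reading $-Z$ as the inverse in $\Gamma$. Let $\gamma^\circ(\lambda,c)$ be the value of $D(Z,c)\Omega_\lambda^\circ(Z)$ at $Z=c$.

Suppose that $a^\circ,b^\circ$ satisfy \eqref{abeq} for $\phi^\circ,\gamma^\circ$. Use them to define $\cap_k,\cup_k$ and $E_k=\cup_k\cap_k$ as above. Let $X_k$ multiply a walk by its $k$-th content. Let $T_k$ have entry
\begin{equation}\label{T}
\phi^\circ(c,d)\quad\text{if }d'=c,\qquad \langle E_k-1\rangle/D(c,d')\quad\text{if }d'\ne c.
\end{equation}

\begin{Proposition}\label{rep0}
These operators define a representation of $\A_n^\O$. In the additive case, with $\varepsilon=(-1)^{\ell-1}$, the generators $S_k,X_k,E_k$ act as $\varepsilon T_k,\varepsilon X_k,E_k$.
\end{Proposition}

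\begin{proof}
In the additive case apply Proposition~\ref{rep} to the trivial case. There $Q=1$ and $\pi_k=\varepsilon$. The loop value $\omega_{k,0}$ is independent of $k$ because $F(z,-c)/F(z,c)=1+O(z^{-3})$, and the expansion \eqref{exp} for $k=1$ gives \eqref{adm}. For $\B_n(\delta)$ the loop value is $2\tilde u_1+1=\tilde\delta$.

Consider the multiplicative case. As in Lemma~\ref{pf}, the poles of $\Omega^\circ_\lambda$ are simple and lie at $C(\lambda)$ and $\pm1$. Also $\Omega^\circ_\lambda(c^{-1})=0$ for $c\in C(\lambda)$, and the values at $0,\infty$ are $\varrho,\varrho^{-1}$. Therefore
\[
\Omega^\circ_\lambda(Z)-\varrho+\frac{\xi Z^2}{Z^2-1}=\xi\sum_{c'\in C(\lambda)}\frac{Z\gamma^\circ(\lambda,c')}{Z-c'}.
\]
Expanding at $\infty$ gives $E_k^2=\omega_0E_k$ and $E_1X_1^mE_1=\omega_mE_1$. Evaluating at $Z=c^{-1}$ gives
\[
\sum_{c'}\frac{\xi\gamma^\circ(\lambda,c')}{cc'-1}-\frac\xi{c^2-1}=\varrho,
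\]
that is, $\cap_kT_k=\varrho\cap_k$ and $T_k\cup_k=\varrho\cup_k$.

Put $T'_k=T_k-\xi(1-E_k)$, which commutes with $T_k$. By \eqref{T}, $T_kX_k=X_{k+1}T_k'$ and $X_kT_k=T_k'X_{k+1}$. So $T_kT_k'$ commutes with $X_{k+1}$, and hence is diagonal. On returns it equals $1$, because $\cap_kT_kT'_k=\varrho(\varrho-\xi+\xi\omega_0)\cap_k=\cap_k$. On any other walk $(c,d)$ it equals $\xi^2cd(c-d)^{-2}+\phi^\circ(c,d)\phi^\circ(d,c)=1$. Thus $T_k'=T_k^{-1}$ and $X_{k+1}=T_kX_kT_k$.

The entries of $T_k^{-1}$ other than swaps are $-\langle E_k-1\rangle/D(d',c)$. So the proof of \eqref{fork} gives $\cap_1T_2=\cap_2T_1^{-1}$. With the definition of $T_k'$, and the same passage from caps to cups, we get
\[
\cap_1T_2^{\pm1}=\cap_2T_1^{\mp1},\qquad T_1^{\pm1}\cup_2=T_2^{\mp1}\cup_1.
\]
These imply the relations $T_rT_kE_r=E_kE_r=E_kT_rT_k$. They also give $T_1T_2E_1=E_2T_1T_2$ and $T_1E_2T_1^{-1}=T_2^{-1}E_1T_2$. Hence
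\[
\mathcal Z:=T_1T_2T_1-T_2T_1T_2=T_1T_2T_1^{-1}-T_2^{-1}T_1T_2=T_1T_2^{-1}T_1^{-1}-T_2^{-1}T_1^{-1}T_2.
\]
Moving $X_1$ through the first expression produces the last, so $\mathcal ZX_1=X_3\mathcal Z$. Symmetrically $X_1\mathcal Z=\mathcal ZX_3$. By Lemma~\ref{walks}(3), as before, only the diagonal entries of $\mathcal Z$ at walks $(c,c^{-1},c)$ can be nonzero. They vanish because $\cap_1\mathcal Z=\varrho\cap_2-\cap_2T_2=0$. The remaining relations are clear from the definitions.
\end{proof}

\section{Grading of the algebras}\label{s:grade}

\subsection{Comparing the two orders}
We now work in the additive or the multiplicative case. For $i\in P$ let $\hat\imath$ be a content of residue $i$ in the additive case, and $0$ in the multiplicative case. The \emph{local coordinate} of a variable $z$ of residue $i$ is $z-\hat\imath$. Put $y_k=\sum_\bi(x_k-\hat\imath_k)e(\bi)$, a diagonal matrix with entries in $\m$.

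Let $\L$ be the $\O$-algebra generated by the $e(\bi)$ and $y_k$, and let $\M$ be generated by $\L$ and the $\psi_k,\epsilon_k$. Since $\L$ is a finite $\O$-module and $\O$ is complete, power series over $\O$ in the $y_k$ define elements of $\L$. The local coordinate of $-z$ is the negative of that of $z$ plus a constant in $\m$, so $-z$ may also be substituted into power series.

\begin{Lemma}\label{reduce}
The images of $e(\bi),y_k,\psi_k,\epsilon_k$ in $\M/\m\M$ satisfy the relations of $\G_n$.
\end{Lemma}

\begin{proof}
In local coordinates, each factor in \eqref{phi1} has coefficients in $\O$ and reduces modulo $\m$ to the corresponding factor in \eqref{phi0}. The factors of $H_k(\pm z)$ are linear in $z$, with leading coefficients that are units of $\O[[y_1,\dots,y_{k-1}]]$. Expand \eqref{exp} in powers of $z-\hat\imath$. If $2i\ne0$, its coefficients therefore lie in this ring and reduce to those of Section~\ref{s:alg}. If $2i=0$, the same follows from \eqref{int}, which involves no division by $2$. By Lemma~\ref{pf}, \eqref{r5} holds for $y_k$ with this expansion. Now reduce the relations of Proposition~\ref{rep} modulo $\m$.
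\end{proof}

For $z,w$ of residues $i,j\in P$, regard $\phi^\circ$, $G^\circ$ and $D$ as functions of the values $z,w$, and put
\[
\theta=\phi^\circ/\phi,\qquad \eta=G^\circ/G,\qquad \chi(z,w)=(z-w)^{\delta_{ij}}/D(z,w).
\]

\begin{Lemma}\label{units}
The functions $\theta,\eta,\chi$ are invertible power series over $\O$ in the local coordinates. Moreover $\theta(z,w)=\theta(-w,-z)$ and $\chi(z,z)=\theta(z,z)$.
\end{Lemma}

\begin{proof}
In the additive case, the linear factors that remain after cancellation are exactly those whose constant terms are units. In the multiplicative case the contents are $Z=i\frac{1+z}{1-z}$ and $W=j\frac{1+w}{1-w}$. If $i=j$, then
\[
W-Z=\frac{2i(w-z)}{(1-z)(1-w)},
\]
and if $i=j\res q^2$, then
\[
q^2W-Z=\frac{2i(w-z+h-hzw)}{(1-h)(1-z)(1-w)}.
\]
For other residues these differences are units. The factors of $G^\circ$ are treated by the first formula. As $2$ is invertible in this case, the first claim follows. The symmetry of $\theta$ comes from that of $\phi$ and $\phi^\circ$. The last claim holds because $\phi^\circ+1/D$ is constant and $\phi=1/(w-z)$ when $i=j$.
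\end{proof}

For a walk $(c_1,\dots,c_{k-1})$ ending at $\lambda$, put
\[
A_\lambda(z)=\frac1{\eta(z)}\prod_{r<k}\frac{\theta(c_r,-z)}{\theta(z,c_r)},\qquad
B_\lambda(z)=\frac{\theta(-z,z)}{\theta(z,z)A_\lambda(-z)}.
\]
The factors for $c$ and $-c$ cancel, so these depend only on $\lambda$. Directly from the definitions,
\[
A_\lambda(z)B_\lambda(z)=\frac{\Omega^\circ_\lambda(z)}{\chi(z,z)\Omega_\lambda(z)},\qquad B_\lambda(c)A_{\lambda+c}(-c)=1,\qquad \frac{A_{\lambda+d}(c)}{A_\lambda(c)}=\frac{\theta(d,-c)}{\theta(c,d)}.
\]
The first expression at $z=c$ is $\gamma^\circ(\lambda,c)/\gamma(\lambda,c)$. Therefore
\[
a^\circ(\lambda,c)=A_\lambda(c)a(\lambda,c),\qquad b^\circ(\lambda,c)=B_\lambda(c)b(\lambda,c)
\]
satisfy \eqref{abeq} for $\phi^\circ,\gamma^\circ$. We use these scalars in Proposition~\ref{rep0}.

\begin{Proposition}\label{same}
The image of $\A_n^\O$ is $\M$.
\end{Proposition}

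\begin{proof}
The image contains the $X_k$ in the multiplicative case and the $X_k-\tilde u_1$ in the additive case. For the Brauer algebra this follows from $X_1=\tilde u_1$ and $X_{k+1}=S_kX_kS_k+S_k-E_k$. These diagonal matrices have entries in $\O$. The algebra they generate contains the $e(\bi)$ by the Chinese remainder theorem, and so it equals $\L$.

By construction $E_k\in\L^\times\epsilon_k\L^\times$. It therefore suffices to prove that
\begin{equation}\label{goal}
T_k-\psi_k\theta(x_k,x_{k+1})\in\L+\L\epsilon_k\L,
\end{equation}
since $\theta(x_k,x_{k+1})$ is a unit of $\L$. We consider the component of this operator from $e(\bi)$ to $e(\bj)$, and its entry from $(c,d)$ to $(c',d')$.

If $j_{k+1}\ne i_k$, then $\psi_k$ contributes nothing and there are no swaps. The entry is $\chi(c,d')\langle E_k-1\rangle$, so the component lies in $\L+\L\epsilon_k\L$ by Lemma~\ref{units}.

If $j_{k+1}=i_k$, the swaps cancel by the definition of $\theta$. The other entries are
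\[
\langle1\rangle\,\frac{\theta(c,d)-\chi(c,d)}{c-d}+\langle\epsilon_k\rangle\,\frac{B_\lambda(-d')A_\lambda(c)\chi(c,d')-\theta(c,-c)}{c-d'}.
\]
Regard the numerators as power series in independent variables. The first vanishes at $d=c$ by Lemma~\ref{units}. The second vanishes at $d'=c$, because $B_\lambda(-z)A_\lambda(z)=\theta(z,-z)/\theta(z,z)$. So both fractions are power series over $\O$ in the local coordinates of the steps. This proves \eqref{goal}.
\end{proof}

\subsection{The graded cellular basis}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
By Proposition~\ref{upper}, $\A_n^\O$ is spanned by $N$ elements. By Proposition~\ref{same} and Lemma~\ref{full}, their images span a $K$-space of dimension $N$. So $\A_n^\O\cong\M$ is free of rank $N$, and $\A_n\cong\M/\m\M$ has dimension $N$. Lemma~\ref{reduce} gives a surjection $\G_n\to\M/\m\M$, and Theorem~\ref{A} gives $\dim\G_n\le N$. Hence $\G_n\cong\A_n$ and the $\psi_{\s\t}$ form a basis. Theorem~\ref{C} now follows from Lemma~\ref{homog} and Proposition~\ref{span}.
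\end{proof}

Since $\G_n$ depends only on the residue datum, Theorem~\ref{B} also relates the Brauer and BMW algebras to each other.

\begin{Corollary}
Let $\delta\in\Z$.
\begin{enumerate}
\item If $R$ has characteristic $0$ and $q\in R^\times$ is not a root of unity, then $\K_n(q,q^{1-\delta})\cong\B_n(\delta)$.
\item Let $p$ be an odd prime and $\zeta\in\mathbb C$ a primitive $p$-th root of unity. There is a graded cellular $\Z$-algebra whose base change to $\mathbb F_p$ is $\B_n(\delta)$ and whose base change to $\mathbb C$ is $\K_n(\zeta,\zeta^{1-\delta})$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The map $c\mapsto q^{2c}$ on $\frac12\Z$ identifies the residue data in (1), and $c\mapsto\zeta^{2c}$ on $\mathbb F_p$ identifies those in (2). The element $\sigma$ plays no role, as $-q^{\pm1}$ and $-\zeta^{\pm1}$ are not in the images. This gives (1). For (2) take $\G_n$ over $\Z$ with $e=p$. The $\psi_{\s\t}$ span it by Theorem~\ref{A}. They are independent because its base change to $\mathbb C$ has dimension $N$.
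\end{proof}

We end with the case that remains open. For $\K_n$ we used a coordinate in which $c\mapsto c^{-1}$ becomes $z\mapsto-z$. In characteristic $2$ there is no such coordinate at $c=1$, and we do not know whether the BMW algebras always have a KLR grading there.

\begin{thebibliography}{99}
\bibitem{AMR} S. Ariki, A. Mathas and H. Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. 182 (2006); arXiv:math/0506467.
\bibitem{BW} J. Birman and H. Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989).
\bibitem{Br} R. Brauer, \emph{On algebras which are connected with the semisimple continuous groups}, Ann. of Math. 38 (1937).
\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).
\bibitem{BKW} J. Brundan, A. Kleshchev and W. Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. 655 (2011); arXiv:0901.0218.
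\bibitem{BSW} J. Brundan, A. Savage and B. Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.
\bibitem{BWW} J. Brundan, W. Wang and B. Webster, \emph{Categorification of quasi-split iquantum groups}, arXiv:2505.22929.
\bibitem{ES} M. Ehrig and C. Stroppel, \emph{Koszul gradings on Brauer algebras}, Int. Math. Res. Not. (2016).
\bibitem{EG} J. Enyang and F. Goodman, \emph{Cellular bases for algebras with a Jones basic construction}, arXiv:1106.5339.
\bibitem{GRS} M. Gao, H. Rui and L. Song, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case}, arXiv:2609.07018.
\bibitem{GRSW} M. Gao, H. Rui, L. Song and J. Wu, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the integral type AIII case}, arXiv:2610.32589.
\bibitem{Go} F. Goodman, \emph{Remarks on cyclotomic and degenerate cyclotomic BMW algebras}, arXiv:1011.3284.
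\bibitem{HM1} J. Hu and A. Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010).
\bibitem{HM2} J. Hu and A. Mathas, \emph{Graded induction for Specht modules}, Int. Math. Res. Not. (2012); arXiv:1008.1462.
\bibitem{HM3} J. Hu and A. Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type $A$}, Math. Ann. 364 (2016).
\bibitem{Li} G. Li, \emph{A KLR grading of the Brauer algebras}, arXiv:1409.1195.
\bibitem{Ma} A. Mathas, \emph{Restricting Specht modules of cyclotomic Hecke algebras}, arXiv:1610.09729.
\bibitem{Na} M. Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra 182 (1996).
\bibitem{RX} H. Rui and J. Xu, \emph{The representations of cyclotomic BMW algebras}, arXiv:0801.0465.
\bibitem{WY} S. Wilcox and S. Yu, \emph{On the freeness of the cyclotomic BMW algebras: admissibility and an isomorphism with the cyclotomic Kauffman tangle algebras}, arXiv:0911.5284.
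\end{thebibliography}

\end{document}
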